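# Generative bootstrap perturbations for adversarial contextual bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study adversarial contextual bandits in which the policy class is accessible only through an optimization oracle. When the context sequence is known in advance, the best oracle-efficient regret bound has been of order $T^{2/3}$ since 2016. We show that this rate is not optimal. Against an oblivious adversary, with $K$ actions and $N$ policies, a polynomial-time learner attains regret $O(K^{3/7}T^{4/7}\log^{6/7}(NT)\log^2T)$. The result extends to dependent and nonstationary contexts, provided that the learner can sample from generators dominating their conditional laws. The learner draws heavy-tailed synthetic futures, keeps them fixed over nested time intervals, and uses them to decide where to explore. Whether $\sqrt T$ is attainable remains open.

## 1 Introduction

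In a contextual bandit problem, a learner repeatedly observes a context $x_t$, chooses an action $a_t\in[K]$, and sees only the entry $\ell_t(a_t)$ of a loss vector $\ell_t\in[0,1]^K$. Its regret against a class $\Pi$ of at most $N$ policies is
$$
\mathrm{Reg}_T:=\mathrm E\Big[\sum_{t=1}^T\ell_t(a_t)-\min_{\pi\in\Pi}\sum_{t=1}^T\ell_t(\pi(x_t))\Big].
$$
The Exp4 algorithm attains regret $O(\sqrt{KT\log N})$, but it keeps a weight for every policy (Auer et al., 2002). An *oracle-efficient* learner runs in polynomial time and accesses $\Pi$ only by solving cost-sensitive classification problems. Such learners attain the square-root rate for i.i.d. data (Agarwal et al., 2014). For fully adversarial data, they cannot in general attain sublinear regret (Hazan and Koren, 2016).

Rakhlin and Sridharan (2016) considered two intermediate models with adversarial losses. In the *hybrid* model, the contexts are i.i.d. from a law that the learner can sample. In the *transductive* model, the context sequence is arbitrary but known. They obtained regret of order $T^{3/4}$ in both; see also Syrgkanis et al. (2016a). Syrgkanis et al. (2016b) lowered both rates to $T^{2/3}$ for oblivious adversaries and left open the gap between $T^{2/3}$ and $\sqrt T$.

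Later progress concerns the hybrid model. Banihashem et al. (2023) improved the dependence on $K$, Buzaglo and Hazan (2026) removed the need for a sampler, and Banihashem and Hajiaghayi (2026) reached $\sqrt T$ up to a logarithm. To our knowledge, the exponent in the transductive model has not moved. There is also a known obstruction in that model: Wu (2026) showed that polynomially many oracle calls cannot recover the logarithmic mistake bound of halving, even with full feedback.

This paper shows that $2/3$ is not the optimal transductive exponent. One step of our analysis adapts a comparison from the generative bootstrap theory of Lin and Han (2026). They observe that, when one law is dominated by a multiple of another, rejection sampling transfers bounds on suprema from samples of the second law to samples of the first. We give the learner generators $Q_1,\dots,Q_T$ that dominate the laws of the contexts up to a factor $D$, and we prove
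$$
\mathrm{Reg}_T\lesssim K^{3/7}(DT)^{4/7}\log^{6/7}(NT)\log^2T. \tag{1.1}
$$
The transductive model is the case $Q_t=\delta_{x_t}$ and $D=1$. We do not attain $\sqrt T$, we do not claim that $4/7$ is optimal, and we make no claim about adaptive adversaries.

Section 2 describes the learner and states the regret bound. Section 3 specializes the bound to known contexts and to fitted generators. All proofs are in the appendices.

**Notation.** A *score* is a vector $F\in\mathbb R^\Pi$, and $\Phi(F):=\min_\pi F(\pi)$. The map $\Phi$ is concave, nondecreasing and positively homogeneous. Write $e_{x,a}(\pi):=1\{\pi(x)=a\}$. For an interval $W$ of rounds, put
$$
L_W(\pi):=\sum_{t\in W}\ell_t(\pi(x_t)),\qquad \Lambda_W:=D\sum_{t\in W}Q_t .
$$
For measures, $\mu\le\nu$ means setwise inequality. Random signs are independent and uniform unless stated otherwise.

**A note on computational conventions.** The context space $\mathcal X$ is standard Borel and policies are measurable. Given a finite linear combination of the scores $e_{x,a}$, the oracle returns a minimizing policy, with a fixed tie-breaking rule. Oracle calls, policy evaluations, real arithmetic and random draws have unit cost.

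## 2 Main theory

### 2.1 A regret bound under measure domination

**Assumption 2.1 (Oblivious and dominated environment).** The sequence $(x_t,\ell_t)$ is adapted to a filtration $(\mathcal H_t)$ with the following properties.

1. $\mathcal H_T$ is independent of the learner's internal randomness.
2. For a known $D\ge1$ and probability measures $Q_t$ that the learner can sample, $\mathrm P(x_t\in\cdot\mid\mathcal H_{t-1})\le DQ_t$ almost surely.

**Theorem 2.1 (Regret bound).** *Let $K,T\ge2$. There is a learner that satisfies (1.1), with a universal constant, in every environment obeying Assumption 2.1. In expectation, it makes $O(T^2\log T)$ oracle calls and runs in time polynomial in $T$.*

By appending rounds with zero loss, we may take $T=2^H$. Set
$$
d:=\log(NT^4),\quad \sigma:=256(H+1)(Kd)^{3/7},\quad G:=\sigma\Big(\frac{DT}{d}\Big)^{4/7},\quad \rho:=\sigma^{7/4}G^{-3/4}.
$$
Then $DT\rho=Gd=\sigma(DT)^{4/7}d^{3/7}$. We will prove that
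$$
\mathrm{Reg}_T\le17(H+1)Gd. \tag{2.1}
$$
If $Gd>T$, any learner satisfies (2.1). We therefore assume $Gd\le T$, which implies $K,D,d\le T$ and $\sigma\le G\le T$.

The construction has three parts. An explorer estimates losses at scale $u$, at a cost of order $u^{-3/4}$ per round. A bootstrap process with tail index $7/4$ pays for this cost. A recursion over time combines the two, and the regret is essentially the supremum of the bootstrap process, which has order $T^{4/7}$.

### 2.2 Exploration with a dominating synthetic future

The following lemma is a one-round Poisson version of the comparison in Lin and Han (2026). Related couplings appear in smoothed online learning (Haghtalab et al., 2021, 2022; Block et al., 2022).

**Lemma 2.1 (Comparison by rejection sampling).** *Let $\{v_i\}$ be a Poisson process on $\mathbb R^\Pi$ whose intensity $\nu$ is finite and has bounded support. Let $\tilde y:=\sum_i\varepsilon_iv_i$, with random signs $\varepsilon_i$. Let $v$ be a random vector whose law, restricted to $\mathbb R^\Pi\setminus\{0\}$, is at most $\nu$, and let $y$ be any random vector with $y\in\{v,-v\}$. Then every convex $B\ge0$ with $B(0)=0$ satisfies*
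$$
2\,\mathrm EB(y)\le\mathrm EB(8\tilde y).
$$

**Definition 2.1 (Explorer).** The inputs are an interval $V$, a set $A\subseteq\mathcal X$, a default policy $\pi^0$, and a scale $u\in(0,T]$. Put
$$
w:=(K/u)^{1/4},\qquad \gamma:=w^3/K,\qquad \eta:=ud/w.
$$
If $w>1/4$, the explorer passes in every round; set $m:=0$ and $\hat L:=0$.

Otherwise, set $m:=w+w^3$. The *synthetic feedback* $\tilde y_s$ for round $s$ is generated by drawing a Poisson process on $A\times[K]$ with intensity $D\gamma\,Q_s|_A\otimes(\text{counting measure})$, and summing $\pm e_{x,a}/\gamma$ over its points with random signs.

Start from $Y=\hat L=0$. In a round $t\in V$ with $x_t\notin A$, the explorer passes. If $x_t\in A$, it proceeds as follows.

1. Draw $\lceil u\rceil$ independent copies of $(\tilde y_s)_{s\in V,s>t}$. For each copy, minimize
$$
Y(\pi)+8\sum_{s\in V,\,s>t}\tilde y_s(\pi)+\eta\,1\{\pi\ne\pi^0\}. \tag{2.2}
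$$
Let $q_t$ be the empirical distribution of the minimizers' actions at $x_t$, and put $p_t(a):=wq_t(a)+\gamma$.
2. Toss a fresh three-sided coin. With probability $w$, play an action drawn from $q_t$. With probability $w^3$, *probe* by playing a uniform action. Otherwise, pass.
3. If action $a$ was played, add $\ell_t(a)e_{x_t,a}/p_t(a)$ to $\hat L$. If it was a probe, also add $y_t:=\pm e_{x_t,a}/\gamma$ to $Y$, where the sign has mean
$$
c_t(a):=\ell_t(a)-\gamma/p_t(a)\in[-1,1].
$$

Minimizing (2.2) takes one oracle call and one comparison with $\pi^0$. Step 1 is a random playout (Cesa-Bianchi and Shamir, 2011; Rakhlin et al., 2012), with discretized one-hot feedback as in Syrgkanis et al. (2016b) and Banihashem et al. (2023). The bonus proportional to $1/p_t(a)$ goes back to Auer et al. (2002).

**Lemma 2.2 (Cost and accuracy of exploration).** *Let $S$ be the total loss in the rounds played by the explorer. Define*
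$$
L^A(\pi):=\sum_{t\in V:\,x_t\in A}\ell_t(\pi(x_t)),\qquad X:=(1-m)L^A-\hat L,
$$
$$
M:=\max\Big\{X(\pi^0),\ \max_{\pi}X(\pi)-2ud\Big\}.
$$
*Under Assumption 2.1, $\mathrm E[\hat L\mid\mathcal H_T]\le L^A$ and*
$$
\mathrm E[S+M]\le85\,(K/u)^{3/4}\Lambda_V(A)+2T^{-3}.
$$

The term $2ud$ is charged only to policies other than the default. We can therefore use a large scale $u$ wherever departing from the default is already expensive.

### 2.3 A heavy-tailed generative bootstrap process

Let $R$ have density $\frac74\sigma^{7/4}r^{-11/4}$ on $[\sigma,G]$, with its remaining mass at zero.

**Definition 2.2 (Bootstrap process).** Draw a Poisson process $\{\tilde x_i\}$ with intensity $\Lambda_W$. Attach independent copies $R_i$ of $R$ and random signs $(\varepsilon_{i,a})_{a\in[K]}$. Define
$$
Z_W(\pi):=2\sum_iR_i\,\varepsilon_{i,\pi(\tilde x_i)}.
$$

If $W$ is the disjoint union of $W_1$ and $W_2$, then $Z_W$ is distributed as the sum of independent copies of $Z_{W_1}$ and $Z_{W_2}$.

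Fix a score $F$ with minimizer $\pi^0$. The *gap* at a context $x$ is
$$
\Delta(x):=G\wedge\min\{F(\pi)-\Phi(F):\pi(x)\ne\pi^0(x)\},
$$
with $\min\emptyset=\infty$. It equals $\Phi(F+Ge_{x,\pi^0(x)})-\Phi(F)$, so one oracle call computes it. From a draw of the marked points defining $Z_V$, set
$$
\omega:=\max\{R_i:R_i>\Delta(\tilde x_i)\},\qquad g_0:=\omega\vee\sigma,\qquad g(x):=\Delta(x)\vee g_0, \tag{2.3}
$$
with $\max\emptyset=0$. Thus $\omega$ is the largest synthetic mark that exceeds its own gap. The function $g$ will set the scale of exploration, and the resulting cost will be controlled by
$$
\Omega:=\omega+\sigma^{7/4}\int g^{-3/4}\,\mathrm d\Lambda_V .
$$

**Lemma 2.3 (The bootstrap process pays for exploration).** *We have*
$$
g_0\,\{1\wedge\Lambda_V(g<2g_0)\}\le2\Omega. \tag{2.4}
$$
*Moreover, for $V\subseteq W$ and $s\ge1$,*
$$
\mathrm E\Omega\le4\{\Phi(F)-\mathrm E\Phi(F+sZ_W)\}+D\rho|V|. \tag{2.5}
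$$

Exploration that decreases with a gap (Abe and Long, 1999; Foster and Rakhlin, 2020) and heavy-tailed perturbations (Abernethy et al., 2015) are both familiar in bandit problems. Lemma 2.3 links them for an arbitrary policy class.

### 2.4 The recursive learner

**Definition 2.3 (The procedure $\mathrm{Play}(W,F)$).** Let $|W|=2^k$, and let $\pi^0$ minimize $F$. If $k=0$, play $\pi^0(x_t)$. Otherwise, let $W_1,W_2$ be the first and second halves of $W$, and put $\kappa:=1/(k+1)$.

1. Compute (2.3) from a fresh draw with $V=W_1$. For each integer $j\ge0$ with $2^jg_0\le G$, put
$$
A_j:=\{x:2^jg_0\le g(x)<2^{j+1}g_0\},\qquad u_j:=\frac{\kappa\,2^jg_0}{32d}.
$$
2. Draw $Z_{W_2}$ once. During $W_1$, run the explorers with inputs $(W_1,A_j,\pi^0,u_j)$, together with the recursive call
$$
\mathrm{Play}\big(W_1,\ (1-\kappa)F+kZ_{W_2}\big).
$$
If an explorer plays in a round, discard the action of the recursive call and report loss zero to it. Otherwise, play its action and report the observed loss.
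3. Let $\hat L$ be the sum of these explorers' estimates. Run $\mathrm{Play}(W_2,F+\hat L)$.

The learner of Theorem 2.1 is $\mathrm{Play}([T],0)$.

**Proposition 2.1 (Loss on an interval).** *Let $|W|=2^k\le T$, let $F$ be a fixed score, and let Assumption 2.1 hold on $W$. The expected loss of $\mathrm{Play}(W,F)$ is at most*
$$
\mathrm E\Phi(F+L_W)-\mathrm E\Phi\big(F+(k+1)Z_W\big)+(k+1)2^kD\rho .
$$

**Remark 2.1.** Fixing a perturbation against an oblivious adversary is classical (Kalai and Vempala, 2005). With bandit feedback, the difficulty is that the loss estimates then depend on the perturbation. Here, everything learned by the first recursive call is discarded at the end of $W_1$. Only the explorers' estimate is carried forward, and it is independent of $Z_{W_2}$.

## 3 Applications to context models

### 3.1 Known contexts

#### 3.1.1 Regret in the transductive model

**Corollary 3.1 (Transductive contextual bandits).** *Suppose that $x_1,\dots,x_T$ are known and that the losses are fixed before play. An oracle-efficient learner attains*
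$$
\mathrm{Reg}_T\lesssim K^{3/7}T^{4/7}\log^{6/7}(NT)\log^2T.
$$
*An oracle returning only the optimal value suffices. For a possibly infinite class of Natarajan dimension $v\ge1$, the bound holds with $v\log(KT)$ in place of $\log(NT)$.*

#### 3.1.2 Review and discussion

Table 1 compares the available guarantees. Apart from powers of $\log T$, our bound is smaller than both $T^{2/3}$ bounds once $T\gtrsim K(\log N)^{11/2}$.

**Table 1.** Regret bounds with adversarial losses, omitting logarithmic factors in $K$ and $T$.

| | Contexts | Oracle-efficient | Regret |
|---|---|---|---|
| Auer et al. (2002) | Arbitrary | No | $\sqrt{KT\log N}$ |
| Rakhlin and Sridharan (2016) | Known sequence or i.i.d. | Yes | $K^{1/2}T^{3/4}(\log N)^{1/4}$ |
| Syrgkanis et al. (2016a) | Known set | Yes | $T^{3/4}\sqrt{K\log N}$ |
| Syrgkanis et al. (2016b) | Known sequence or i.i.d. | Yes | $(KT)^{2/3}(\log N)^{1/3}$ |
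| Banihashem et al. (2023) | I.i.d. | Yes | $T^{2/3}(K\log N)^{1/3}$ |
| Banihashem and Hajiaghayi (2026) | I.i.d. | Yes | $\sqrt{KT\log N}$ |
| Corollary 3.1 | Known sequence | Yes | $K^{3/7}T^{4/7}(\log N)^{6/7}$ |

### 3.2 Fitted generators and hints

#### 3.2.1 Regret for nonstationary contexts

**Corollary 3.2.** *Suppose that the environment is oblivious.*

1. *Let the contexts be independent with laws $P_t$, and let each $\ell_t$ be a fixed function of $x_t$. Suppose that generators $Q_t$, fitted on independent data, satisfy $P_t\le DQ_t$ for all $t$ with probability at least $1-\delta$. Then (1.1) holds with an additional term $\delta T$.*
2. *If each $x_t$ belongs to a known set of at most $D$ candidates, then (1.1) holds.*

#### 3.2.2 Review and discussion

The first part does not require the generators to be consistent. The second is a bandit version of the hint model of Haghtalab et al. (2022), restricted to oblivious adversaries. For i.i.d. contexts with an exact sampler, the bound of Banihashem and Hajiaghayi (2026) is stronger than ours. Their stability estimate averages over a fresh context with the same law as their whole synthetic pool, and this step is unavailable when the law changes with $t$.

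## Appendix A Proofs of the main results

We use the Poisson identities of Lemma C.1 throughout. We also use $e^z\le1+z+z^2$ and $\cosh z-1\le z^2$ for $|z|\le1$.

### A.1 Proof of Lemma 2.1

Let $\mu$ be the law of $v$ restricted to $\mathbb R^\Pi\setminus\{0\}$, and let $r\le1$ be its mass. We may assume $r>0$.

Retain each $v_i$ independently with probability $(\mathrm d\mu/\mathrm d\nu)(v_i)$. At least one point is retained with probability $1-e^{-r}\ge r/2$. On this event, a uniformly selected retained point has law $\mu/r$.

Given the points, the selection and the sign of the selected point, the other terms of $\tilde y$ have mean zero. Jensen's inequality and $B\ge0$ give
$$
\mathrm EB(8\tilde y)\ge\frac12\int\frac{B(8z)+B(-8z)}2\,\mu(\mathrm dz)\ge2\int\{B(z)+B(-z)\}\,\mu(\mathrm dz)\ge2\,\mathrm EB(y).
$$
The second inequality uses $B(8z)\ge8B(z)$, which follows from convexity and $B(0)=0$. ∎

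### A.2 Proof of Lemma 2.2

Number the rounds of $V$ from one, and call $t$ *active* if $x_t\in A$. Put $n_t:=DQ_t(A)$ and $n:=\sum_tn_t=\Lambda_V(A)$. The number $n^*$ of active rounds satisfies $\mathrm En^*\le n$.

If $w>1/4$, then $\hat L=0$, $S=0$ and $\mathrm EM\le n\le64w^3n$. Assume from now on that $w\le1/4$. Then $\gamma\le1/128$ and $uw\gamma=1$.

In an active round, action $a$ is played with conditional probability $p_t(a)$. Hence $\mathrm E[\hat L\mid\mathcal H_T]=L^A$, and $S$ has the same mean as $\bar S:=\sum_{t\text{ active}}\langle p_t,\ell_t\rangle$.

**Step 1: decomposition.** Fix $\pi$ and write $\pi_t:=\pi(x_t)$. Let $\hat\ell_t$ be the increment of $\hat L(\pi)$ in round $t$. Since $m=w+K\gamma$, an active round contributes
$$
w\{\langle q_t,\ell_t\rangle-\ell_t(\pi_t)\}+\gamma\sum_a\{\ell_t(a)-\ell_t(\pi_t)\}+\ell_t(\pi_t)-\hat\ell_t
$$
to $\bar S+X(\pi)$. Substitute $\ell_t=c_t+\gamma/p_t$ in the first term. Using $wq_t\le p_t$, $K\gamma=w^3$ and $w\gamma=1/u$, we obtain
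$$
\bar S+X(\pi)\le2w^3n^*+wJ(\pi)+I(\pi), \tag{A.1}
$$
where
$$
J(\pi):=\sum_{t\text{ active}}\{\langle q_t,c_t\rangle-c_t(\pi_t)\},\qquad I(\pi):=\sum_{t\text{ active}}\Big\{\ell_t(\pi_t)-\hat\ell_t-\frac1{up_t(\pi_t)}\Big\}.
$$
Given the past and $(x_t,\ell_t,q_t)$, the variable $\hat\ell_t$ is nonnegative, with mean $\ell_t(\pi_t)$ and second moment at most $1/p_t(\pi_t)$. Applying $e^{-z}\le1-z+z^2/2$ for $z\ge0$ in each round gives
$$
\mathrm Ee^{2I(\pi)/u}\le1. \tag{A.2}
$$

**Step 2: a potential for $J$.** Set $y_t:=0$ in rounds without a probe, and $c_t:=0$ in inactive rounds. Let $Y_t:=\sum_{s\le t}y_s$. For a fixed score $Y$, let $\Psi_t(Y)$ be the expected minimum of (2.2). Define
$$
\xi_t:=\langle q_t,c_t\rangle-c_t(\pi_t)+y_t(\pi)-\Psi_t(Y_t)+\Psi_{t-1}(Y_{t-1}).
$$
Since $\Psi_{|V|}(Y)\le Y(\pi)+\eta1\{\pi\ne\pi^0\}$, telescoping gives
$$
J(\pi)\le\sum_t\xi_t+\eta1\{\pi\ne\pi^0\}-\Psi_0(0). \tag{A.3}
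$$
Put $\lambda:=w/u=w^2\gamma$, so that $\lambda\eta=d$. For every policy $\pi'$,
$$
\log\mathrm E\exp\Big\{-8\lambda\sum_s\tilde y_s(\pi')\Big\}=n\gamma\{\cosh(8w^2)-1\}\le64w^3n/u.
$$
Bounding a maximum by the logarithm of a sum of exponentials, and using $Ne^{-d}=T^{-4}$, yields
$$
-\lambda\Psi_0(0)\le64w^3n/u+T^{-4}. \tag{A.4}
$$

**Step 3: comparison with the synthetic feedback.** Let $\mathrm E_t$ denote expectation given $\mathcal H_{t-1}$ and the explorer's randomness before round $t$. Let $q^*$ be the corresponding law on $\Pi$ of a minimizer of (2.2) with $Y=Y_{t-1}$. The function
$$
B(y):=\Psi_t(Y_{t-1})+\langle q^*,y\rangle-\Psi_t(Y_{t-1}+y)
$$
is convex and vanishes at zero. It is nonnegative because the minimizer at $y=0$ remains a candidate at $y$. As $\tilde y_t$ is centered,
$$
\xi_t=\zeta_t+B(y_t)-\mathrm E_tB(8\tilde y_t),\qquad \zeta_t:=\langle q_t,c_t\rangle-c_t(\pi_t)+y_t(\pi)-\langle q^*,y_t\rangle .
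$$
By Assumption 2.1, the conditional sub-probability law of the probed pair $(x_t,a)$ is dominated by the intensity defining $\tilde y_t$. With $b:=\mathrm E_tB(y_t)$, Lemma 2.1 therefore gives $\mathrm E_tB(8\tilde y_t)\ge2b$.

In an active round, given also $(x_t,\ell_t,q_t)$, the mean of $y_t(\pi')$ is $c_t(\pi'(x_t))$ for every $\pi'$. The mean of $\zeta_t$ is thus at most $\|q_t-\bar q_t\|_1$, where $\bar q_t$ is the law of $\pi'(x_t)$ under $\pi'\sim q^*$. Since $q_t$ is the empirical distribution of $\lceil u\rceil$ draws from $\bar q_t$,
$$
\mathrm E_t\zeta_t\le n_t\sqrt{K/u}=w^2n_t.
$$

The three numbers $y_t(\pi)$, $\langle q^*,y_t\rangle$ and $\Psi_t(Y_t)-\Psi_t(Y_{t-1})$ all lie between $\min y_t$ and $\max y_t$. This interval has length at most $1/\gamma$. Hence $B(y_t)\le1/\gamma$ and $|\zeta_t+B(y_t)|\le3/\gamma$.

Both $\mathrm E_ty_t(\pi)^2$ and $\mathrm E_t\langle q^*,y_t\rangle^2$ are at most $n_t/\gamma$. Consequently,
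$$
\mathrm E_t\{\zeta_t+B(y_t)\}^2\le4\Big(4n_t+\frac{2n_t}\gamma+\frac b\gamma\Big)\le\frac{9n_t+4b}\gamma .
$$
Since $6\lambda/\gamma=6w^2\le1$ and $16w^2\le1$, it follows that
$$
\log\mathrm E_te^{2\lambda\xi_t}\le2\lambda(w^2n_t-b)+4\lambda w^2(9n_t+4b)\le38w^3n_t/u. \tag{A.5}
$$

**Step 4: conclusion.** Iterate (A.5) and combine it with (A.2)–(A.4) by the Cauchy–Schwarz inequality. This gives
$$
\log\mathrm Ee^{\{wJ(\pi)+I(\pi)\}/u}\le83w^3n/u+T^{-4}+d\,1\{\pi\ne\pi^0\}.
$$
Note that $M=\max_\pi[X(\pi)-2ud\,1\{\pi\ne\pi^0\}]$. By (A.1) and the same bound on a maximum as in Step 2,
$$
\mathrm E[\bar S+M]\le85w^3n+uT^{-4}+u\log(1+Ne^{-d})\le85w^3n+2T^{-3}. \qquad∎
$$

### A.3 Proof of Lemma 2.3

If $\omega>0$, then $g_0=\omega$ and (2.4) is immediate. If $\omega=0$, then $g_0=\sigma$ and
$$
\Omega\ge\sigma^{7/4}(2\sigma)^{-3/4}\Lambda_V(g<2g_0),
$$
which again gives (2.4).

For $z\in[\sigma,G]$, direct integration gives $\mathrm E[R1\{R>z\}]=\frac73(\sigma^{7/4}z^{-3/4}-\rho)$. The nonzero marks are almost surely distinct, so
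$$
\omega=\sum_iR_i\,1\{R_i>\Delta(\tilde x_i)\vee\omega^{(-i)}\},
$$
where $\omega^{(-i)}$ is computed without the $i$th point. The Mecke equation yields
$$
\mathrm E\omega=\frac73\,\mathrm E\int(\sigma^{7/4}g^{-3/4}-\rho)\,\mathrm d\Lambda_V .
$$
Hence $\mathrm E\Omega\le2\,\mathrm E\omega+D\rho|V|$.

It remains to bound $\mathrm E\omega$. Realize the points defining $\omega$ as a subset of those defining $Z_W$. When $\omega>0$, let $i$ be the index attaining it. Then $\Delta(\tilde x_i)<\omega\le G$, so some policy $\pi^i$ satisfies
$$
\pi^i(\tilde x_i)\ne\pi^0(\tilde x_i),\qquad F(\pi^i)=\Phi(F)+\Delta(\tilde x_i).
$$
Choose $\pi^i$ without reference to the signs. Put $\hat\pi:=\pi^i$ if $\omega>0$ and $\varepsilon_{i,\pi^0(\tilde x_i)}=1$, and put $\hat\pi:=\pi^0$ otherwise.

Given the points, the marks and this one sign, all other signs are centered. When $\hat\pi=\pi^i$, the conditional mean of $(F+sZ_W)(\pi^0)-(F+sZ_W)(\hat\pi)$ is therefore $2s\omega-\Delta(\tilde x_i)\ge\omega$. Since $\mathrm EZ_W(\pi^0)=0$,
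$$
\Phi(F)-\mathrm E\Phi(F+sZ_W)\ge\mathrm E\big[(F+sZ_W)(\pi^0)-(F+sZ_W)(\hat\pi)\big]\ge\tfrac12\mathrm E\omega .
$$
This proves (2.5). ∎

### A.4 Proof of Proposition 2.1

We use induction on $k$, simultaneously for all scores and all environments satisfying Assumption 2.1. Write
$$
\Gamma:=\Phi(F)-\mathrm E\Phi\big(F+(k+1)Z_W\big).
$$

**Step 1: a single round.** Let $W=\{t\}$. If $\Delta(x_t)\ge1$, then $\pi^0$ also minimizes $F+L_W$. In all cases $\Phi(F+L_W)\ge\Phi(F)$. Hence
$$
\ell_t(\pi^0(x_t))\le\Phi(F+L_W)-\Phi(F)+1\{\Delta(x_t)<1\}.
$$
Apply Lemma 2.3 with $V=W$. Since $\{\Delta<1\}\subseteq\{g<2g_0\}$ and $g_0\ge\sigma\ge8$,
$$
\mathrm P(\Delta(x_t)<1)\le1\wedge\Lambda_W(\Delta<1)\le\mathrm E\Omega/4\le\Gamma+D\rho .
$$
This proves the case $k=0$.

**Step 2: the two recursive calls.** Let $k\ge1$. Denote the quantities of the $j$th explorer by $m_j,S_j,X_j,M_j$, and put $L^\circ:=\sum_j(1-m_j)L^{A_j}$. The sets $A_j$ partition $\mathcal X$, and $L^\circ-\hat L=\sum_jX_j$.

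Given $\omega$, whether an explorer plays in round $t$ depends only on $x_t$ and a fresh coin. The first recursive call therefore faces the losses $\ell_t1\{\text{no explorer plays at }t\}$. These satisfy Assumption 2.1 once the coins are added to the filtration. Given $\mathcal H_T$, $\omega$ and $Z_{W_2}$, their cumulative score has mean $L^\circ$.

Apply the induction hypothesis conditionally on $(\omega,Z_{W_2})$, and then Jensen's inequality. Since $k=(1-\kappa)(k+1)$, the expected loss of the first call is at most
$$
\mathrm E\Phi\big((1-\kappa)F+L^\circ+kZ_{W_2}\big)-(1-\kappa)\,\mathrm E\Phi\big(F+(k+1)Z_W\big)+k2^{k-1}D\rho. \tag{A.6}
$$

For the second call, apply the induction hypothesis conditionally on everything up to the end of $W_1$. By Lemma 2.2, concavity and monotonicity,
$$
\mathrm E\Phi(F+\hat L+L_{W_2})\le\mathrm E\Phi(F+L_W).
$$
Its expected loss is thus at most
$$
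\mathrm E\Phi(F+L_W)-\mathrm E\Phi(F+\hat L+kZ_{W_2})+k2^{k-1}D\rho, \tag{A.7}
$$
where $Z_{W_2}$ may be any copy independent of $\hat L$.

The explorers never consult the first recursive call, and the environment is oblivious. The copy of $Z_{W_2}$ in (A.6) is therefore independent of $\hat L$, and we use it in (A.7). The inequality $\Phi(F_1)-\Phi(F_2)\le\max(F_1-F_2)$ then gives
$$
\Phi\big((1-\kappa)F+L^\circ+kZ_{W_2}\big)-\Phi(F+\hat L+kZ_{W_2})\le\max_\pi\Big\{\sum_jX_j(\pi)-\kappa F(\pi)\Big\}. \tag{A.8}
$$

**Step 3: localization.** Fix $\pi$. If $\pi$ agrees with $\pi^0$ at all contexts of $W_1$ lying in $A_j$, then $X_j(\pi)=X_j(\pi^0)\le M_j$. Otherwise,
$$
X_j(\pi)\le M_j+2u_jd=M_j+\kappa2^jg_0/16.
$$
A disagreement at some $x\in A_j$ with $j\ge1$ forces
$$
2^jg_0\le g(x)=\Delta(x)\le F(\pi)-\Phi(F).
$$
Summing a geometric series, the extra terms for $j\ge1$ total at most $\kappa\{F(\pi)-\Phi(F)\}/8$. The right side of (A.8) is consequently at most
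$$
-\kappa\Phi(F)+\sum_jM_j+\frac{\kappa g_0}{16}\,1\{x_t\in A_0\text{ for some }t\in W_1\}. \tag{A.9}
$$
Given $\omega$, the last term has mean at most $\kappa\Omega/8$, by Assumption 2.1 and (2.4).

**Step 4: the cost of the explorers.** There are at most $H+1$ explorers, and $u_j\ge\kappa g(x)/(64d)$ on $A_j$. Lemma 2.2 gives
$$
\mathrm E\Big[\sum_j(S_j+M_j)\,\Big|\,\omega\Big]\le85\Big(\frac{64Kd}\kappa\Big)^{3/4}\int g^{-3/4}\,\mathrm d\Lambda_{W_1}+\frac{2(H+1)}{T^3}\le\frac{\kappa\Omega}8+D\rho .
$$
The last inequality uses $\sigma^{7/4}\ge2^{14}(Kd)^{3/4}\kappa^{-7/4}$, $680\cdot64^{3/4}\le2^{14}$ and $D\rho\ge1/T$.

By (2.5), the expectation of $\sum_jS_j$ plus (A.9) is at most
$$
-\kappa\Phi(F)+\kappa\,\mathrm E\Omega/4+D\rho\le-\kappa\Phi(F)+\kappa\Gamma+2^kD\rho=-\kappa\,\mathrm E\Phi\big(F+(k+1)Z_W\big)+2^kD\rho .
$$
The loss of $\mathrm{Play}(W,F)$ is $\sum_jS_j$ plus the losses of the two calls. Adding (A.6) and (A.7), and using (A.8) with the last display, completes the induction. ∎

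### A.5 Proof of Theorem 2.1

Proposition 2.1 with $W=[T]$ and $F=0$ gives
$$
\mathrm{Reg}_T\le(H+1)\Big\{\mathrm E\max_\pi\big(-Z_{[T]}(\pi)\big)+DT\rho\Big\}.
$$
We have $R\le G$ and $\mathrm ER^2\le7\sigma^{7/4}G^{1/4}=7\rho G$. For every $\pi$, therefore,
$$
\log\mathrm Ee^{-Z_{[T]}(\pi)/(2G)}=DT\,\mathrm E[\cosh(R/G)-1]\le7DT\rho/G=7d.
$$
The expected maximum is thus at most $2G(\log N+7d)\le16Gd$. This proves (2.1), and hence (1.1).

Each round belongs to $H+1$ recursive calls. In that round, each call computes at most one gap and solves at most $T$ instances of (2.2). Initializing a call takes one oracle call for $\pi^0$ and, on average, at most $D|W|$ further calls for $\omega$. Since $D\le T$, the expected total is $O(T^2\log T)$. Every queried score has $O(KDT)$ terms in expectation, so the expected running time is polynomial in $T$. ∎

## Appendix B Proofs of the application results

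### B.1 Proof of Corollary 3.1

Assumption 2.1 holds with $Q_t=\delta_{x_t}$ and $D=1$, so Theorem 2.1 applies. Only the restriction of $\Pi$ to the known contexts matters. A class of Natarajan dimension $v$ has at most $T^vK^{2v}$ such restrictions (Shalev-Shwartz and Ben-David, 2014, Lemma 29.4).

Finally, $\Phi(F-e_{x_t,a})=\Phi(F)-1$ if and only if some minimizer of $F$ plays $a$ at $x_t$. In that case, the minimizers of $F-e_{x_t,a}$ are exactly those minimizers of $F$. Fixing the actions one round at a time recovers a minimizer with $O(KT)$ value calls. ∎

### B.2 Proof of Corollary 3.2

For the first part, condition on the fitted generators. Apply Theorem 2.1 when they dominate the laws $P_t$, and bound the regret by $T$ otherwise. For the second part, let $Q_t$ be uniform on the candidate set. Every probability measure on that set is at most $DQ_t$. ∎

## Appendix C Auxiliary lemma

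**Lemma C.1 (Last and Penrose, 2017, Chapters 3–5).** *Let $\Xi$ be a Poisson process with finite intensity $\nu$.*

1. *Given their number, its points are i.i.d. from the normalization of $\nu$.*
2. *Retaining each point $z$ independently with probability $r(z)$ gives a Poisson process with intensity $r\,\mathrm d\nu$.*
3. *For bounded measurable $f$, $\log\mathrm E\exp\sum_{z\in\Xi}f(z)=\int(e^f-1)\,\mathrm d\nu$.*
4. *(Mecke equation.) For measurable $f\ge0$, $\mathrm E\sum_{z\in\Xi}f(z,\Xi-\delta_z)=\int\mathrm Ef(z,\Xi)\,\nu(\mathrm dz)$.*

## References

Abe, N. and Long, P. M. (1999). Associative reinforcement learning using linear probabilistic concepts. *ICML*.

Abernethy, J., Lee, C., and Tewari, A. (2015). Fighting bandits with a new kind of smoothness. *NeurIPS*.

Agarwal, A., Hsu, D., Kale, S., Langford, J., Li, L., and Schapire, R. E. (2014). Taming the monster: A fast and simple algorithm for contextual bandits. *ICML*.

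Auer, P., Cesa-Bianchi, N., Freund, Y., and Schapire, R. E. (2002). The nonstochastic multiarmed bandit problem. *SIAM Journal on Computing*, 32:48–77.

Banihashem, K. and Hajiaghayi, M. (2026). Near-optimal regret for oracle-efficient adversarial contextual bandits. arXiv:2611.17109.

Banihashem, K., Hajiaghayi, M., Shin, S., and Springer, M. (2023). An improved relaxation for oracle-efficient adversarial contextual bandits. *NeurIPS*.

Block, A., Dagan, Y., Golowich, N., and Rakhlin, A. (2022). Smoothed online learning is as easy as statistical learning. *COLT*.

Buzaglo, G. and Hazan, E. (2026). Oracle-efficient online classification with stochastic inputs and adversarial outputs. arXiv:2609.33760.

Cesa-Bianchi, N. and Shamir, O. (2011). Efficient online learning via randomized rounding. *NeurIPS*.

Foster, D. J. and Rakhlin, A. (2020). Beyond UCB: Optimal and efficient contextual bandits with regression oracles. *ICML*.

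Haghtalab, N., Han, Y., Shetty, A., and Yang, K. (2022). Oracle-efficient online learning for beyond worst-case adversaries. arXiv:2202.08549.

Haghtalab, N., Roughgarden, T., and Shetty, A. (2021). Smoothed analysis with adaptive adversaries. *FOCS*.

Hazan, E. and Koren, T. (2016). The computational power of optimization in online learning. *STOC*.

Kalai, A. and Vempala, S. (2005). Efficient algorithms for online decision problems. *Journal of Computer and System Sciences*, 71:291–307.

Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge University Press.

Lin, Z. and Han, F. (2026). Generative bootstrap processes. arXiv preprint, September 2026.

Rakhlin, A., Shamir, O., and Sridharan, K. (2012). Relax and randomize: From value to algorithms. *NeurIPS*.

Rakhlin, A. and Sridharan, K. (2016). BISTRO: An efficient relaxation-based method for contextual bandits. *ICML*.

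Shalev-Shwartz, S. and Ben-David, S. (2014). *Understanding Machine Learning*. Cambridge University Press.

Syrgkanis, V., Krishnamurthy, A., and Schapire, R. E. (2016a). Efficient algorithms for adversarial contextual learning. *ICML*.

Syrgkanis, V., Luo, H., Krishnamurthy, A., and Schapire, R. E. (2016b). Improved regret bounds for oracle-based adversarial contextual bandits. *NeurIPS*.

Wu, C. (2026). The complexity of oracle-efficient realizable transductive learning. arXiv:2611.28757.
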